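\documentclass[english,prl,superscriptaddress,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm,babel}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cC{\mathcal{C}}
\def\cN{\mathcal{N}}
\def\cB{\mathcal{B}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The blackbody CMB at a single instant as evidence for a homogeneous universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scattering of the CMB allows one observer to test whether the
radiation is isotropic at other points on their past lightcone. It has
been thought that this cannot establish spatial homogeneity unless the
inside of the cone is also sampled, by observing for a finite time or
by detecting photons that have scattered twice. We prove that neither
is needed. In a smooth expanding universe containing collisionless
radiation and a geodesic perfect fluid, such as dust with a
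cosmological constant, isotropy of the radiation on one past lightcone
forces the whole interior of that cone to be homogeneous and
isotropic. It is therefore sufficient that, at one instant and to
first order in the optical depth, the CMB has the same brightness
temperature at two frequencies along each line of sight. The result is
non-perturbative, and assumes no symmetry, analyticity, equation of
state, or absence of vorticity or caustics.
\end{abstract}

\maketitle

Cosmological data are almost always interpreted within the
Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) solutions of
Einstein's equations, and the case for dark energy depends on this
choice. Homogeneity, however, is a property of a four-dimensional
region, while on cosmological scales all of our data are collected at
a single event. Can the Cosmic Microwave Background (CMB), seen from
that one event, prove that the Universe is FLRW?

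The classical link between the CMB and geometry is the theorem of
Ehlers, Geren and Sachs (EGS)~\cite{EGS}, which builds on~\cite{TW}
and has been extended to more general matter~\cite{FMP,CB,CM}. If
collisionless radiation is isotropic about every member of a
congruence of observers then their velocity is parallel to a conformal
Killing vector, and for expanding dust the geometry is FLRW. This
theorem and its approximate versions~\cite{SME,Ras} need isotropy
throughout an open region, which is usually supplied by the Copernican
Principle. The geometry can instead be reconstructed from one
lightcone, but only by combining distances, number counts, image
distortions and proper motions at all redshifts~\cite{ENMSW,MM}.

A third route uses the Sunyaev-Zel'dovich (SZ) effect~\cite{SZ} to
view the CMB from elsewhere, as proposed by Goodman~\cite{Goodman} and
applied to void models in~\cite{CS,ZS,BCF}. The strongest general
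result of this kind that we know of is due to Clifton, Clarkson and
Bull (CCB)~\cite{CCB}. They showed that a blackbody spectrum implies
isotropy of the CMB at each scatterer on our past lightcone. They
judged this insufficient for FLRW, and reached the open region needed
by EGS by requiring either observations over an extended time or the
detection of double scattering. Later work has continued to regard
access to the interior of the cone as necessary~\cite{Jimenez}.

Here we show that the cone is enough. The reason is that a null
hypersurface is tangent to some of the rays, so that a smooth
radiation field cannot be prescribed freely on it. We find that
isotropy on the cone implies isotropy to all orders in the distance
from it. Einstein's equations, together with smoothness at the
observer, then give FLRW throughout the interior. This is an EGS
theorem whose isotropy hypothesis is imposed on one hypersurface, and
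for geodesic perfect fluids it removes both of the additional
requirements of CCB. Symmetries have previously been obtained from
lightcone data in vacuum~\cite{CP}, but by a different method.

Let spacetime be smooth, oriented and globally hyperbolic, and set
$8\pi G=c=k_B=h=1$. The CMB is emitted from a smooth spacelike Cauchy
surface $\Sigma$, and is observed at an event $o$. We write
$\cN=I^-(o)\cap I^+(\Sigma)$, which has compact closure. Our past
lightcone $\cC$ consists of $o$ and the past-directed null geodesics
from $o$, each followed up to, but not including, its cut point or its
intersection with $\Sigma$, whichever comes first. It is a smooth null
hypersurface away from $o$, and is dense in
$\partial\cN\setminus\Sigma$~\cite{BEE}. All fields are smooth up to
$\Sigma$.

The matter, including the scatterers, has geodesic four-velocity $u^a$
and expansion rate $H=\frac13\nabla_au^a$. A photon has momentum
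$\nu k^a$, where $k^a=u^a+e^a$ and $e^a$ is a unit vector orthogonal
to $u^a$. As in~\cite{CCB}, we take the radiation to be emitted as a
blackbody, the Universe to be optically thin, and the thermal SZ
effect to have been removed. The primary radiation then has occupation
number $\cB(\nu,T)=(e^{\nu/T}-1)^{-1}$ with $T=T(x,e)>0$, and
Liouville's equation says that $\nu/T$ is constant along each ray.
Rays cross $\Sigma$ transversally, so $T$ is smooth if it is smooth at
emission. Einstein's equations are
\be
G_{ab}=(\rho+p)u_au_b+pg_{ab}
+\frac{\kappa}{4\pi}\oint T^4k_ak_b\,d\Omega ,
\label{EFE}
\ee
where $\kappa\geq0$ is the radiation constant ($\kappa=0$ makes the
CMB a test field), and $\Lambda$ is included in $\rho$ and $p$. No
equation of state is imposed. The radiation is separately conserved,
so
\be
\dot\rho=-3H(\rho+p),\qquad \nabla_ap=-\dot p\,u_a ,
\label{cons}
\ee
where a dot denotes $u^a\nabla_a$.

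We first recover the result of CCB on the cone, in a form that needs
only two frequencies. With single Thomson scattering, the occupation
number seen along a line of sight of total optical depth $\tau_*<1$ is
\begin{align}
N(\nu)={}&(1-\tau_*)\,\cB(\nu,\bar T_c)\nonumber\\
&+\frac{3}{16\pi}\int\! d\tau\oint(1+\cos^2\theta)\,
\cB(\nu,\bar T)\,d\Omega .
\label{spec}
\end{align}
Here $\bar T_c$ is the observed temperature of the unscattered light,
$\bar T=T(x,e)/(1+z)$ for a scatterer at redshift $z$, and $\theta$ is
the angle between $e^a$ and the direction of the ray to $o$. Thus $N$
is an average of blackbodies over a probability measure that does not
depend on $\nu$. For fixed $\nu_1<\nu_2$ we have
\be
\frac{d\cB(\nu_2,T)}{d\cB(\nu_1,T)}
=\frac{\nu_2}{\nu_1}\,
\frac{\sinh^2(\nu_1/2T)}{\sinh^2(\nu_2/2T)} ,
\ee
which increases strictly with $T$ because $y\coth y$ increases with
$y>0$. Hence $\cB(\nu_2,T)$ is a strictly convex function of
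$\cB(\nu_1,T)$. By Jensen's inequality the brightness temperature of
$N$ at $\nu_2$ exceeds that at $\nu_1$, unless all temperatures in the
average coincide. This is a form of the familiar fact that a mixture
of blackbodies is not a blackbody~\cite{ChS}. If the two brightness
temperatures agree on each line of sight, and scatterers are present
on a dense subset of $\cC$, it follows that $T$ is independent of
$e^a$ everywhere on $\cC$. Different lines of sight need not be
compared.

Our main result is the following. {\it Suppose that Eq.~(\ref{EFE})
holds with $u^a$ geodesic and the radiation collisionless, that $H>0$
on $\cC$, and that $\rho+p>0$ at $o$. If $T$ is independent of $e^a$
at every point of $\cC$, then $\cN$ is locally FLRW with fundamental
velocity $u^a$, and the radiation is isotropic throughout $\cN$.}

To prove this we begin with Liouville's equation alone. Split $1/T$
into spherical harmonics on the sky of $u^a$, as
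\be
1/T=-\beta_ak^a+G(x,e),
\ee
where $G$ contains the multipoles $\ell\geq2$. This defines a vector
field $\beta^a$ that is smooth everywhere, including at $o$. On $\cC$
we have $G=0$ and $\beta^a=u^a/T$. Near a point of $\cC$ other than
$o$, let the cone be $v=0$ with $dv\neq0$, and suppose that $G=v^nG_n$
with $G_n$ smooth. This is true for $n=1$. The constancy of $\nu/T$
along rays gives
\be
k^ak^b\nabla_a\beta_b=n\,v^{n-1}(k^a\nabla_av)\,G_n+O(v^n).
\label{liou}
\ee
The left-hand side contains only $\ell\leq2$. Since $\cC$ is null,
$k^a\nabla_av$ is a non-zero multiple of $1-\cos\theta$ on $\cC$.
Dividing by $v^{n-1}$ and letting $v\to0$, we therefore find
\begin{align}
(1-\cos\theta)\,G_n=P_2+{\rm Re}\big(&P_1\sin\theta\,e^{i\varphi}
\nonumber\\ &+P_0\sin^2\theta\,e^{2i\varphi}\big),
\end{align}
where $\varphi$ is the azimuthal angle and $P_j$ is a polynomial in
$\cos\theta$ of degree at most $j$. Boundedness of $G_n$ at $\theta=0$
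requires $P_2$ and $P_1$ to be divisible by $1-\cos\theta$. The last
term contributes $(1+\cos\theta)\,{\rm Re}(P_0e^{2i\varphi})$ to
$G_n$, which is continuous at $\theta=0$ only if $P_0=0$. So $G_n$
contains only $\ell\leq1$ on $\cC$. By construction it contains only
$\ell\geq2$, and it must therefore vanish there. This replaces $n$ by
$n+1$.

Write $\simeq$ for equality up to terms that vanish on $\cC$ together
with all of their derivatives. By induction, and by continuity at $o$,
we have shown that
\be
G\simeq0,\qquad
\nabla_{(a}\beta_{b)}\simeq\tfrac14 g_{ab}\nabla_c\beta^c .
\label{ckv}
\ee
To all orders on $\cC$, then, $\beta^a$ is a conformal Killing vector,
and the radiation is isotropic in its rest frame with temperature
$1/a$, where $a^2=-g_{ab}\beta^a\beta^b$. Nothing similar happens on a
spacelike surface, where an isotropic test field can be prescribed in
any geometry.

The EGS argument still does not apply, because $\beta^a$ is only known
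to be parallel to $u^a$ on the cone itself. The radiation frame could
accelerate and rotate, and the matter could begin to move through it
immediately off the cone. To exclude this we use the field equations.

Near $\cC$ introduce the metric $\hat g_{ab}=a^{-2}g_{ab}$, for which
$\beta^a$ is a unit Killing vector to all orders on $\cC$. Until
Appendix~C, indices are moved with $\hat g_{ab}$ and field identities
are understood in the sense of $\simeq$, so they may be differentiated
freely. A prime denotes the Lie derivative along $\beta^a$, and $D_a$
is the covariant derivative projected with
$h_{ab}=\hat g_{ab}+\beta_a\beta_b$. It defines $\dv$ and $\curl$, and
commutes with the prime. Angle brackets denote the spatial symmetric
trace-free part. Writing $\hat\nabla_a\beta_b=\epsilon_{abc}\omega^c$,
the Killing equation gives
\be
\begin{gathered}
\omega'=0,\qquad \dv\omega=0,\qquad \dv\curl\omega=0,\\
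\curl Df=2f'\omega,\qquad
h_a{}^b\hat R_{bc}\beta^c=(\curl\omega)_a ,
\end{gathered}
\label{ids}
\ee
for any scalar $f$, as well as $\hat R_{ab}'=0$. The commutator of two
$D$'s on a spatial vector $X$ is linear in $X$ and $X'$.

Now define
\be
\phi=\ln a,\quad \psi=\phi',\quad A=D\phi,\quad W=A'=D\psi ,
\ee
so that $\curl A=2\psi\omega$ and $\curl W=2\psi'\omega$. Write
$U^a=au^a=\Gamma\beta^a+V^a$, with $V^a$ spatial and $\Gamma^2=1+V^2$.
The tilt $V$ is zero on $\cC$, but its derivatives are so far unknown.
With $m=a^2(\rho+p)$ and $b=4\kappa/3a^2$, Eq.~(\ref{EFE}) becomes
\be
\hat R_{ab}-2\hat\nabla_a\hat\nabla_b\phi
+2\hat\nabla_a\phi\hat\nabla_b\phi=mU_aU_b+b\beta_a\beta_b ,
\label{conf}
\ee
up to a multiple of $\hat g_{ab}$. The time-time, mixed and spatial
parts of $\hat\nabla_a\hat\nabla_b\phi$ are $\psi'$, $W-A\times\omega$
and $D_{(a}A_{b)}$. The mixed part of Eq.~(\ref{conf}) is therefore
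\be
2W=\curl\omega+2\psi A+2A\times\omega+m\Gamma V .
\label{mom}
\ee
Taking the prime of Eq.~(\ref{conf}) removes $\hat R_{ab}$. The
spatial trace-free part of the result, and its contraction with
$\beta^a\beta^b+\frac13h^{ab}$, are
\begin{align}
D_{\langle a}W_{b\rangle}&=2A_{\langle a}W_{b\rangle}
-\tfrac12\big(mV_{\langle a}V_{b\rangle}\big)' ,
\label{tf}\\
2(\psi''-2\psi\psi')&=2\psi b-\big[m(1+\tfrac43V^2)\big]'\nonumber\\
&\qquad-\tfrac23\dv W+\tfrac43A\cdot W .
\label{ray}
\end{align}
The geodesic equation is
$U^b\hat\nabla_bU_a=-\hat\nabla_a\phi-U_aU^b\hat\nabla_b\phi$, and has
spatial part
\be
\Gamma V'+A=2\Gamma V\times\omega-(V\!\cdot\! D)V
-(\Gamma\psi+A\cdot V)V .
\label{geo}
\ee
Substituting this into the prime of Eq.~(\ref{mom}) gives
\be
2W'=(2\psi'-m)A+2\psi W+2W\times\omega+LV ,
\label{wdot}
\ee
where $L$ is a smooth matrix: $LV$ is $(m\Gamma)'V$ plus $m$ times the
right-hand side of Eq.~(\ref{geo}).

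The proof is completed in three stages, which are carried out in full
in the Appendices.

(1). {\it The tilt vanishes to all orders at the observer.} Its
leading Taylor term must vanish on a null cone, and so contains the
equation of that cone as a factor. Eqs.~(\ref{mom})--(\ref{wdot})
admit no such term when $H>0$ and $\rho+p>0$ (Appendix~A).

(2). {\it It vanishes to all orders along the cone.} Restricted to
$\cC$, the fields $A$, $W$, $\omega$ and $\dv W$ obey a closed
div-curl system, to which a unique continuation theorem applies
(Appendix~B).

(3). {\it The interior is FLRW.} The departures of the matter,
radiation and curvature from FLRW now vanish on $\cC$, and an energy
estimate shows that they vanish in $\cN$ (Appendix~C).

Together with Eq.~(\ref{spec}), this shows that a CMB with no
single-scattering distortion at one event has an FLRW past. One
consequence concerns void models. Their free functions can be tuned to
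cancel the dipole seen by scatterers on one
lightcone~\cite{BCF,Clarkson}. Our result shows that no smooth,
expanding, inhomogeneous model can cancel the higher multipoles as
well, whatever its density profile, bang time or emission temperature.
A second consequence follows because stage (1) uses only an open set
of directions. If $g_{ab}$ and $u^a$ are real analytic, isotropy along
the lines of sight in {\it any} patch of sky, out to {\it any}
non-zero distance, makes the shear, vorticity, spatial gradient of $H$
and Weyl tensor vanish to all orders at $o$. The whole connected
spacetime is then locally FLRW. Without analyticity, if scatterers are
present only at late times, one can apply the result with $\Sigma$
replaced by a later Cauchy surface.

The matter allowed by Eq.~(\ref{EFE}) includes comoving baryons and
cold dark matter, $\Lambda$, and a scalar field with any potential
whose gradient is parallel to $u^a$. Some restrictions are
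unavoidable. Without expansion, a small piece of the G\"odel universe
with test radiation at constant temperature is a counterexample. If a
massless scalar field with a spacelike gradient is allowed, there are
anisotropic universes in which the CMB is isotropic
everywhere~\cite{CMM}. CCB also consider scalar fields that are not
assumed to be aligned with the dust, and scalar-tensor gravity. We
have not proved a single-cone theorem in that generality.

Like the theorems of EGS and CCB, ours is exact and idealized. It
assumes perfect removal of foregrounds and of the thermal SZ effect,
and it uses smoothness at the observer, so it does not cover models
with a cusp there. Since the proof involves derivatives of all orders,
it gives no bound on the inhomogeneity allowed by a small but non-zero
distortion, and repeated or multiply scattered observations may well
be valuable for that purpose. For the matter content of the
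concordance model, however, they are not needed in principle.

\vspace{10pt}
{\bf Appendix A: The observer.}
\vspace{10pt}

Choose coordinates $(\eta,x^i)$ centred on $o$, with
$\beta=\partial_\eta$ and $\hat g_{ab}$ of Minkowski form at $o$. Let
$O_n$ denote terms whose Taylor series begin at degree $n$ or higher.
On spatial tensors the prime is $\partial_\eta$, and $D_i$ is
$\partial_i$ plus terms that do not lower the degree.

Suppose that the Taylor series of $V$ is not zero, and let $V_n$ be
its lowest homogeneous part, of degree $n$. Since $V=0$ along the
generators of $\cC$, $V_n$ vanishes when $\eta=-|\bm x|$. Dividing
$V_n$ by $|\bm x|^2-\eta^2$ leaves a remainder
$Q_0(\bm x)+\eta Q_1(\bm x)$ with $Q_0=|\bm x|Q_1$. As $|\bm x|$ is
not a rational function on any open set, $Q_0=Q_1=0$. Hence $n\geq2$
and
\be
V_n=\tfrac12\big(|\bm x|^2-\eta^2\big)\,\xi ,
\ee
where $\xi\neq0$ is a homogeneous vector polynomial of degree $n-2$.
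Wherever $V$ and its first derivatives vanish, $u^a$ and $\beta^a/a$
have the same expansion, so that $\psi=aH$. In particular $\psi(o)>0$.

Eq.~(\ref{geo}) gives $A=-\partial_\eta V_n+O_n$, and so
$W=-\partial_\eta^2V_n+O_{n-1}$ and $\omega=\curl A/2\psi=O_{n-2}$.
Eq.~(\ref{mom}) then reads
\be
\curl\omega=2W+O_{n-1}.
\label{lead}
\ee
The left-hand side is independent of $\eta$, so
$\partial_\eta^3V_n=0$. Thus $\xi$ is independent of $\eta$, and
\be
A=\eta\,\xi+O_n,\qquad W=\xi+O_{n-1}.
\ee
At degree $n-2$, the identity $\curl A=2\psi\omega$ equates
$\eta\,\partial\times\xi$ to a function of $\bm x$ alone. Both must
vanish, so $\partial_{[i}\xi_{j]}=0$ and $\omega=O_{n-1}$. The
divergence of Eq.~(\ref{lead}) gives $\partial_i\xi^i=0$, and
Eq.~(\ref{tf}) gives $\partial_{\langle i}\xi_{j\rangle}=0$. Therefore
$\xi$ is constant, and $n=2$.

It remains to exclude this case. At $o$ we now have
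\be
\begin{gathered}
V=A=\omega=0,\qquad V'=0,\qquad DV=DA=0,\\
\curl\omega=2\xi,\qquad \curl\curl V=-2\xi .
\end{gathered}
\label{ato}
\ee
The three parts of $DW$ vanish at $o$, by Eq.~(\ref{tf}), by
$\curl W=2\psi'\omega$, and by the divergence of Eq.~(\ref{mom}). The
gradient of Eq.~(\ref{mom}) then gives $D\curl\omega=0$ at $o$.

We apply $\curl\curl$ to Eq.~(\ref{wdot}) and evaluate at $o$. By
Eqs.~(\ref{ids}) and~(\ref{ato}), $\curl\curl Df=4f'\xi$ for any
scalar $f$. This deals with $W'=D\psi'$, $A=D\phi$ and
$2\psi W=D(\psi^2)$. The coefficients of $A$ and $V$ can be treated as
constants, because these fields and their first spatial derivatives
vanish, and $L(o)$ is $m'-m\psi$ times the identity. Finally, $\omega$
and $DW$ vanish at $o$ and the $D$'s commute on $\omega$ there, so
$\curl\curl(W\times\omega)=-(W\!\cdot\! D)\curl\omega=0$. The result
is
\be
8(\psi''-2\psi\psi')\,\xi=-2(m'+m\psi)\,\xi .
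\ee
At $o$, Eq.~(\ref{ray}) is $2(\psi''-2\psi\psi')=2\psi b-m'$, and
Eq.~(\ref{cons}) gives $m'=-\psi m+a^2p'$. Hence
\be
\big[\,2\psi(m+2b)-a^2p'\,\big]\,\xi=0 .
\ee
If $p'(o)=0$ then $\xi=0$, because $\psi>0$, $m>0$ and $b\geq0$. If
$p'(o)\neq0$ then Eq.~(\ref{cons}) makes $U_a$ hypersurface orthogonal
near $o$. Contracting $U\wedge dU=0$ with $\beta^a$ gives
$2\omega+\curl V=O_2$, and the curl of this at $o$ is $4\xi-2\xi=0$.
In both cases we have a contradiction.

So $V$ vanishes to all orders at $o$. By Eq.~(\ref{geo}) the same is
true of $A$, and hence of $W$ and $\omega$.

\vspace{10pt}
{\bf Appendix B: The lightcone.}
\vspace{10pt}

Let $\cC_0$ be the connected component of $\{\psi\neq0\}\cap\cC$ that
contains $o$, and put
\be
Z=|A|+|W|+|\omega|+|\dv W| .
\ee
We write $O(Z)$ for a quantity that is bounded by a constant times $Z$
on each compact subset of $\cC_0$. All derivatives are taken in
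spacetime before restricting to the cone. All spacetime fields are
smooth, so any term with an undifferentiated factor of $A$, $W$ or
$\omega$ is $O(Z)$.

Away from $o$ the generators of $\cC$ are tangent to $\beta^a+r^a$,
with $r^a$ a unit spatial vector. The tangent vectors to $\cC$ are
$X^a+(r\cdot X)\beta^a$, with $X^a$ spatial. The pull-back of $h_{ab}$
is therefore a Riemannian metric on $\cC$. Since $h_{ab}'=0$, its
covariant derivative acts on pulled-back spatial fields as
\be
\mathcal{D}_aX=D_aX+r_aX' .
\label{intr}
\ee
On $\cC$ we have $V=0$, so Eqs.~(\ref{geo}) and~(\ref{intr}) give
$V'=-A$ and $D_aV_b=r_aA_b$. Both are $O(Z)$.

By Eqs.~(\ref{ids}) and~(\ref{mom}), $\curl A$, $\curl W$,
$\curl\omega$ and $\dv\omega$ are $O(Z)$. The divergence of
Eq.~(\ref{mom}) gives $\psi\dv A=O(Z)$, and Eq.~(\ref{tf}) shows that
$DW=O(Z)$. The primes $A'=W$, $\omega'=0$ and $W'$ are $O(Z)$, the
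last by Eq.~(\ref{wdot}), and the divergence of that equation gives
$(\dv W)'=O(Z)$. To bound the gradient of $\dv W$ we commute
derivatives, which gives
\be
D^bD_{\langle a}W_{b\rangle}
=\tfrac23D_a\dv W-\tfrac12(\curl\curl W)_a+O(Z).
\ee
Here $\curl\curl W=2\curl(\psi'\omega)=O(Z)$. The left-hand side is
also $O(Z)$, because each term in the divergence of the right-hand
side of Eq.~(\ref{tf}) has a factor of $A$, $W$, $V$ or $V'$. So
$D\dv W=O(Z)$. By Eq.~(\ref{intr}), the intrinsic divergences and
curls of $A$, $W$ and $\omega$, and the intrinsic gradient of $\dv W$,
are all $O(Z)$. As $|r|=1$, these bounds are uniform near $o$.

We now use the theorem of Aronszajn, Krzywicki and Szarski~\cite{AKS}.
On a connected Riemannian manifold with a locally Lipschitz metric,
let $\Xi$ be a locally Lipschitz differential form. If
$|d\Xi|+|\delta\Xi|$ is bounded almost everywhere by a constant times
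$|\Xi|$ on each compact set, and $\Xi$ has a zero of infinite order,
then $\Xi$ vanishes identically.

Near $o$ the cone is a Lipschitz graph $\eta=\eta(\bm x)$, smooth for
$\bm x\neq0$, and we use the $x^i$ as a chart on it. Because
$h_{ab}\beta^b=0$, the metric in this chart is
$h_{ij}(\eta(\bm x),\bm x)$, which is Lipschitz. The same is true of
the components of $A$, $W$ and $\omega$, and of $\dv W$. On the
Riemannian product $\cC_0\times\mathbb{R}^3$, with Euclidean
coordinates $y^i$ on the second factor, take the two-form
\begin{align}
\Xi={}&A\wedge dy^1+W\wedge dy^2+\omega\wedge dy^3\nonumber\\
&+(\dv W)\,dy^1\wedge dy^2 .
\end{align}
Its norm is comparable to $Z$, we have just shown that $d\Xi$ and
$\delta\Xi$ are $O(Z)$, and by Appendix~A it has a zero of infinite
order at $(o,0)$. Hence $Z=0$ on $\cC_0$.

It follows that $V'$ and $DV$ vanish on $\cC_0$, so that $\psi=aH$
there. Since $H>0$ on $\cC$, the set $\cC_0$ is closed as well as open
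in $\cC$, and is therefore all of $\cC$. Finally, Eqs.~(\ref{geo})
and~(\ref{wdot}), with $A'=W$, express $(V,A,W)'$ as a smooth matrix
times $(V,A,W)$. These fields vanish on $\cC$, and $\beta^a$ is
transverse to $\cC$, so repeated differentiation gives
\be
V\simeq0,\qquad A\simeq0,\qquad W\simeq0,\qquad\omega\simeq0 ,
\label{flat}
\ee
the last relation following from $\curl A=2\psi\omega$.

\vspace{10pt}
{\bf Appendix C: The interior.}
\vspace{10pt}

We return to the physical metric, and $D_a$, $\curl$ and spatial
projections now refer to $g_{ab}$ and $u^a$. Let $\sigma_{ab}$ be the
shear, and write $u=u_adx^a$. Eqs.~(\ref{ckv}) and~(\ref{flat}) give
$u^a\simeq\beta^a/a$, $T\simeq1/a$ and $H\simeq\psi/a$, and so
\be
du\simeq0,\quad \sigma\simeq0,\quad DH\simeq0,\quad d\ln T\simeq Hu .
\label{data}
\ee
For a geodesic flow $du$ is Lie transported along $u^a$. Each flow
line in $\cN$ leaves it through the closure of $\cC$, so $du=0$
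throughout $\cN$.

Let $\mu$, $q_a$ and $\pi_{ab}$ be the energy density, flux and
anisotropic stress of the radiation, which are the averages over the
sky of $\kappa T^4$ times $1$, $e_a$ and $e_{\langle a}e_{b\rangle}$.
Let $E_{ab}$ and $B_{ab}$ be the electric and magnetic parts of the
Weyl tensor. For an irrotational geodesic flow the Ricci and Bianchi
identities give~\cite{TCM}
\begin{align}
\dot H&=-H^2-\tfrac13\sigma_{ab}\sigma^{ab}-\tfrac16(\rho+3p+2\mu),
\label{c1}\\
\dot\sigma_{ab}&=-E_{ab}+\tfrac12\pi_{ab}-2H\sigma_{ab}
-\sigma_{c\langle a}\sigma_{b\rangle}{}^c,
\label{c2}\\
\curl\sigma_{ab}&=B_{ab},\qquad D^b\sigma_{ab}=2D_aH-q_a,
\label{c3}\\
\dot E_{ab}&=\curl B_{ab}-\tfrac12\dot\pi_{ab}
-\tfrac12D_{\langle a}q_{b\rangle}+\dots,
\label{c4}\\
\dot B_{ab}&=-\curl E_{ab}+\tfrac12\curl\pi_{ab}+\dots,
\label{c5}
\end{align}
where each omitted term is a smooth field contracted with one of
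$\sigma$, $E$, $B$, $q$ or $\pi$.

To control the radiation, define on the bundle of directions $(x,e)$
the one-form
\be
\alpha=d\ln T-Hu+\sigma_{ab}e^b\,dx^a ,
\ee
and measure it with any smooth Riemannian metric on that bundle. The
last term is included to prevent a loss of derivatives. We add to the
usual Bel-Robinson current to form
\begin{align}
J^a={}&\big(|E|^2+|B|^2+|\sigma|^2+|DH|^2+|D\rho|^2\big)u^a\nonumber\\
&+2\epsilon^{abc}E_{bd}B_c{}^d+\oint|\alpha|^2k^a\,d\Omega .
\end{align}
This is future-directed causal or zero, because the norm of
$2\epsilon^{abc}E_{bd}B_c{}^d$ is at most $|E|^2+|B|^2$. It vanishes
on $\cC$, by Eqs.~(\ref{data}), (\ref{c2}) and~(\ref{c3}), and the
gradient of Eq.~(\ref{c1}) with $Dp=0$. Put $Y^2=-u_aJ^a$. We will
show that $\nabla_aJ^a=O(Y^2)$, with all bounds uniform on the compact
closure of $\cN$.

First, the restriction of $\alpha$ to each sky is the angular gradient
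of $\ln T$. Since $e_a$ and $e_{\langle a}e_{b\rangle}$ have zero
mean, the Poincar\'e inequality on the sphere gives $q,\pi=O(Y)$. To
differentiate one of the moments $M=\mu,q,\pi$ along a vector $w^a$,
transport $e^a$ with the projected connection, which preserves
$d\Omega$. The derivative of $\ln T$ is then
$Hu_aw^a+O(|\alpha|+|\sigma|)$, and the projected derivative of $M$ is
$4Hu_aw^aM+O(Y)$. So $D\mu$ and all first derivatives of $q$ and $\pi$
are $O(Y)$.

Next, Eq.~(\ref{c2}) gives $\dot\sigma=O(Y)$. For any scalar $f$ we
have $(D_af)^{\displaystyle\cdot}=D_a\dot f-HD_af-\sigma_a{}^bD_bf$.
Applying this to Eqs.~(\ref{cons}) and~(\ref{c1}), with $Dp=0$, shows
that the time derivatives of $D\rho$ and $DH$ are $O(Y)$.
Eqs.~(\ref{c4}) and~(\ref{c5}) become $\dot E=\curl B+O(Y)$ and
$\dot B=-\curl E+O(Y)$. The curls cancel in $\nabla_aJ^a$, since
\be
\nabla_a\big(\epsilon^{abc}E_{bd}B_c{}^d\big)
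=B^{ab}\curl E_{ab}-E^{ab}\curl B_{ab}.
\ee

Lastly, let $\mathcal{X}$ be the vector field on the bundle that
generates the null geodesics and projects to $k^a$. Liouville's
equation is $\mathcal{X}\ln T=-H-\sigma_{ab}e^ae^b$, which says
precisely that $\alpha(\mathcal{X})=0$. The Lie derivative of $\alpha$
along $\mathcal{X}$ is therefore the contraction of $\mathcal{X}$ with
\be
d\alpha=-DH\wedge u+e^c\,\nabla_{[a}\sigma_{b]c}\,dx^a\wedge dx^b
+O(|\sigma|).
\ee
The spatial part of $\nabla_{[a}\sigma_{b]c}$ is determined
algebraically by the curl and divergence of $\sigma_{ab}$, and its
other parts by $\dot\sigma$ and $\sigma$. By Eqs.~(\ref{c2})
and~(\ref{c3}) we have $d\alpha=O(Y)$, and so
$\mathcal{X}|\alpha|^2=O(|\alpha|^2+Y^2)$. The divergence of the last
term of $J^a$ is the integral over the sky of the bundle divergence of
$|\alpha|^2\mathcal{X}$, and is therefore $O(Y^2)$. This proves that
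$\nabla_aJ^a=O(Y^2)$.

We conclude as in the conservation theorem of Hawking and
Ellis~\cite{HE}. Let $t$ be a smooth time function with timelike
gradient~\cite{BS}. Since $J^a$ is causal, $J^a\nabla_at$ is at least
a positive constant times $Y^2$. For a large enough constant $\lambda$
we then have
\be
\int_\cN e^{\lambda t}\,Y^2\leq
\int_\cN\nabla_a\big(e^{\lambda t}J^a\big)\leq0 .
\ee
The second inequality is the divergence theorem: $J^a$ vanishes on the
future boundary of $\cN$, which is Lipschitz, and its outward flux
through $\Sigma$ is not positive. Hence $Y=0$ in $\cN$.

The vanishing of $\alpha$ makes the radiation isotropic. The vanishing
of $du$, $\sigma$ and $DH$ means that locally the metric is
$-ds^2+S(s)^2\gamma$, where $u=-ds$ and the three-metric $\gamma$ is
independent of $s$. As the Weyl tensor is zero, $\gamma$ has constant
curvature, and $\cN$ is locally FLRW.

\end{document}
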